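\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ob}{\mathcal{O}}
\DeclareMathOperator{\h}{H}

\begin{document}
\title{Density of characteristic leaves via the Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A smooth hypersurface $Y$ of a projective irreducible holomorphic symplectic
manifold carries a foliation by curves, the characteristic foliation. Abugaliev
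proved that its generic leaf is Zariski dense when the
Beauville--Bogomolov--Fujiki square of $Y$ is positive. We give a short proof of
this theorem by comparing the signatures of two intersection forms. It needs no
deformation theory, no vanishing theorem and no Lefschetz hyperplane theorem
for $Y$.
\end{abstract}

\section{Introduction}

We start with the two notions that enter the statement. All varieties are
complex, and manifolds and hypersurfaces are connected.

\begin{dfn}
An {\bf irreducible holomorphic symplectic} (IHS) manifold is a simply connected
projective manifold $X$ such that $\h^0(X,\Omega^2_X)$ is spanned by an
everywhere non-degenerate form $\sigma$. We write $2n$ for its dimension and $q$
for its Beauville--Bogomolov--Fujiki form.
\end{dfn}

\begin{dfn}
The {\bf characteristic foliation} of a smooth hypersurface $Y\subset X$ is the
line subbundle $F=\ker(\sigma|_{T_Y})$ of $T_Y$. A {\bf generic leaf} is the leaf
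through a point lying outside a suitable countable union of proper closed
subvarieties of $Y$.
\end{dfn}

Contraction with $\sigma$ maps $F$ onto the annihilator of $T_Y$ in
$\Omega_X|_Y$, so that
\begin{equation}\label{conormal}
F\cong\ob_Y(-Y).
\end{equation}

Suppose for the moment that $n\geq 2$. Hwang and Viehweg \cite{HV} proved that
the leaves of $F$ cannot all be algebraic when $Y$ is of general type. Amerik
and Campana \cite{AC} then showed that they are all algebraic exactly when $Y$
is uniruled. For $n=2$, Amerik and Guseva \cite{AG} showed that two-dimensional
closures of generic leaves come from Lagrangian fibrations. The expected general
picture is the following.

\begin{conj}[Campana]\label{conja}
The Zariski closure of a generic leaf of $F$ is a rational curve if $q(Y,Y)<0$,
an abelian variety of dimension $n$ if $q(Y,Y)=0$, and the whole of $Y$ if
$q(Y,Y)>0$.
\end{conj}

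\textbf{Case of $q(Y,Y)<0$.} Here $Y$ is uniruled by Boucksom \cite{Bou}, and the
curves of the ruling are the leaves; see \cite[\S 1]{Ab2}.

\medskip
\textbf{Case of $q(Y,Y)=0$.} Abugaliev \cite{Ab1} treated the hypersurfaces pulled
back from the base of a Lagrangian fibration. The existence of such a fibration
is predicted by the SYZ conjecture, for which see the recent preprint \cite{EM}.

\medskip
\textbf{Case of $q(Y,Y)>0$.} This case is the main theorem of \cite{Ab2}, and it is
the one we reprove.

\begin{thm}[Abugaliev]\label{main}
If a smooth hypersurface $Y$ of an IHS manifold $X$ satisfies $q(Y,Y)>0$, then a
generic leaf of its characteristic foliation is Zariski dense in $Y$.
\end{thm}

Denote by $i:Y\hookrightarrow X$ the inclusion and by $y$ the class of $Y$. The
main difficulty is to show that, for nef $Y$, the class in $X$ of any divisor of
$Y$ is divisible by $y$. In \cite{Ab2} this follows from a Lefschetz hyperplane
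theorem (LHT) for nef and big hypersurfaces of IHS manifolds. That theorem rests
on the local Torelli theorem, Huybrechts' projectivity criterion, the
base-point-free theorem and the Esnault--Viehweg vanishing theorem for semismall
maps. A shorter route to the LHT, due to our knowledge to Anella and Huybrechts
\cite{AH}, deforms $Y$ itself to an ample hypersurface. It still needs local
Torelli and the projectivity criterion, together with Kawamata--Viehweg
vanishing.

Our observation is that the divisibility follows from a dimension count, which is
valid on every projective manifold, even when the LHT fails. Throughout,
$\h^{p,p}$ denotes the space of \emph{real} cohomology classes of type $(p,p)$.

\begin{thm}\label{gysin}
Let $X$ be any projective manifold of dimension $m\geq 4$, and let
$i:Y\hookrightarrow X$ be a smooth nef hypersurface of class $y$. Then the image
of the Gysin map $i_*:\h^{1,1}(Y)\to\h^{2,2}(X)$ has dimension at most
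$h^{1,1}(X)$. If multiplication by $y$ is injective on $\h^{1,1}(X)$, then
$$i_*\h^{1,1}(Y)=y\cdot\h^{1,1}(X).$$
\end{thm}

Sections \ref{secforms} and \ref{secfol} contain preliminaries. We prove Theorem
\ref{gysin} in Section \ref{secgysin} and deduce Theorem \ref{main} for nef $Y$ in
Section \ref{secnef}. The closing intersection computation there is the one of
\cite[\S 7]{Ab2}. The following statement, also from \cite{Ab2}, shows that no
other case occurs.

\begin{thm}\label{nonnef}
A smooth hypersurface $Y$ of an IHS manifold which is not nef has $q(Y,Y)<0$.
\end{thm}

We prove it in Section \ref{secnonnef}. Like \cite{Ab2} and \cite{AH}, we follow
Pereira's idea of applying the Bogomolov--McQuillan theorem to $F$. We then
integrate along the leaves, where those papers appeal to the divisorial Zariski
decomposition or to the structure of the pseudo-effective cone. Apart from the
Bogomolov--McQuillan theorem, the whole proof uses only textbook results.

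\section{Quadratic forms on cohomology}\label{secforms}

This section collects what we need about the form $q$ and about the intersection
form in degree four. We abbreviate $q(a,a)$ to $q(a)$.

\begin{thm}[Beauville \cite{Be}, Fujiki \cite{Fu}]\label{bbf}
For an IHS manifold $X$ of dimension $2n$, the form $q$ has signature
$(1,h^{1,1}(X)-1)$ on $\h^{1,1}(X)$. There are constants $c,c'>0$ such that for
all $a,b\in\h^{1,1}(X)$
$$\int_X a^{2n}=c\,q(a)^n,\qquad
\int_X ab\,(\sigma\bar\sigma)^{n-1}=c'q(a,b).$$
\end{thm}

The next lemma repeats a computation of \cite[\S 7]{Ab2}.

\begin{lem}\label{neg}
Let $X$ be an IHS manifold with $n\geq 2$, and let $y\in\h^{1,1}(X)$ satisfy
$q(y)>0$. For every non-zero $a\in\h^{1,1}(X)$,
$$\int_X ay\,(\sigma\bar\sigma)^{n-1}=0\quad\Longrightarrow\quad
\int_X a^2y^{2n-2}<0.$$
In particular, multiplication by $y$ is injective on $\h^{1,1}(X)$.
\end{lem}

\begin{proof}
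The hypothesis says that $q(a,y)=0$, so $q(a)<0$ by the signature of $q$. The
coefficients of $t^2$ in $\int_X(y+ta)^{2n}=c\,(q(y)+t^2q(a))^n$ give
$$(2n-1)\int_X a^2y^{2n-2}=c\,q(y)^{n-1}q(a)<0.$$
If $ay$ were zero, both integrals in the statement would vanish, contrary to
what we have just shown.
\end{proof}

We also use the Hodge--Riemann relations in bidegree $(2,2)$.

\begin{thm}[{\cite[\S\S 6.2.3 and 6.3.2]{Vo}}]\label{hr}
Let $h$ be an ample class on a projective manifold $X$ of dimension $m\geq 4$,
and let $P^{p,p}\subset\h^{p,p}(X)$ be the space of $h$-primitive classes. The
Lefschetz decomposition
$$\h^{2,2}(X)=P^{2,2}\oplus hP^{1,1}\oplus\R h^2$$
is orthogonal for the form $Q(\xi)=\int_X\xi^2h^{m-4}$, and $Q$ is positive
definite on the first and third summands. Thus $Q$ is positive definite on a
subspace of codimension $h^{1,1}(X)-1$.
\end{thm}

\section{Foliations and first integrals}\label{secfol}

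In this section $Y$ is any projective manifold and $F\subset T_Y$ is a line
subbundle.

\begin{dfn}
A {\bf first integral} of $F$ is a non-constant rational function $f$ on $Y$
such that $df$ vanishes on $F$.
\end{dfn}

The following lemma is a special case of a theorem of Bonnet \cite{Bon}. We
include a proof by Wronskians, in the manner of Pereira's extactic curves
\cite{Pe}.

\begin{lem}\label{integral}
If $F$ has no first integral, then a generic leaf is Zariski dense.
\end{lem}

\begin{proof}
Choose a non-empty affine open set $U\subset Y$ on which $F$ is generated by a
vector field $v$, and a basis $f_1,f_2,\dots$ of the vector space $\Co[U]$. By
assumption, the field of constants of the derivation $v$ of $\Co(Y)$ is $\Co$.
Elements of a differential field that are linearly independent over the
constants have non-zero Wronskian \cite[Lemma 1.12]{PS}. Hence
$$w_k=\det\big(v^{r-1}f_s\big)_{1\leq r,s\leq k}\in\Co[U]$$
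is non-zero for every $k$. Take a point $x\in U$ at which no $w_k$ vanishes. If
$f=\sum_{s\leq k}\lambda_sf_s$ vanishes along the leaf through $x$, then
$(v^rf)(x)=0$ for all $r\geq 0$. Since $w_k(x)\neq 0$, all the $\lambda_s$ are
zero. So this leaf is Zariski dense.
\end{proof}

The next result will be used only in Section \ref{secnonnef}. Its first assertion
is the Bogomolov--McQuillan theorem in the form given in \cite[Theorem 2]{KST}.
The second is Reeb stability for simply connected leaves; see \cite[Lemma 5 and
the remark after it]{Sa}.

\begin{thm}\label{bm}
If $\deg F|_C>0$ for some irreducible curve $C\subset Y$, then every leaf of $F$
is a smooth rational curve. In this case the leaves are the fibers of a
$\pr^1$-bundle $p:Y\to W$ over a compact complex manifold.
\end{thm}

\section{A substitute for the LHT}\label{secgysin}

Here $X$ is an arbitrary projective manifold of dimension $m\geq 4$. A class on
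$X$ and its restriction to $Y$ are denoted by the same letter. Since $Y$ is
smooth, we have the self-intersection formula $i^*i_*u=yu$. Together with the
projection formula it gives
\begin{equation}\label{self}
\int_X(i_*u)^2\,b^{m-4}=\int_Y u^2\,y\,b^{m-4}
\qquad\text{for } u\in\h^{1,1}(Y),\ b\in\h^{1,1}(X).
\end{equation}
When $b$ is ample, the Hodge--Riemann relations bound the number of negative
squares on the left, and the Hodge index theorem bounds the number of positive
squares on the right.

\begin{proof}[Proof of Theorem \ref{gysin}]
Let $h$ be the class of an ample divisor on $X$, and let $Q$ be as in Theorem
\ref{hr}. We claim that the quadratic form
$$u\longmapsto Q(i_*u)=\int_Y u^2\,y\,h^{m-4}$$
is not positive definite on any plane in $\h^{1,1}(Y)$. If it were, then for a
small rational $\varepsilon>0$ the form $\int_Yu^2(y+\varepsilon h)h^{m-4}$ would
be positive definite on the same plane. The class $y+\varepsilon h$ is ample,
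because $y$ is nef. By Bertini's theorem, a positive multiple of
$(y+\varepsilon h)h^{m-4}$ is therefore the class in $Y$ of a smooth connected
surface $S$. Restriction to $S$ gives a positive definite plane in $\h^{1,1}(S)$,
which the Hodge index theorem forbids.

By the claim, there is a subspace $N\subset\h^{1,1}(Y)$ of codimension at most one
such that $Q\leq 0$ on $i_*N$. Then $i_*N$ meets the positive definite subspace of
Theorem \ref{hr} only in $0$, so $\dim i_*N\leq h^{1,1}(X)-1$. Therefore
$$\dim i_*\h^{1,1}(Y)\leq \dim i_*N+1\leq h^{1,1}(X).$$
Finally, $i_*\h^{1,1}(Y)$ contains $i_*i^*\h^{1,1}(X)=y\cdot\h^{1,1}(X)$. If
multiplication by $y$ is injective, this subspace already has dimension
$h^{1,1}(X)$, so the two spaces coincide.
\end{proof}

\begin{rmk}
The hypotheses of Theorem \ref{gysin} do not imply the LHT. Let $X$ be the blow-up
of $\pr^4$ along a line, and let $Y$ be the preimage of a general hypersurface of
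degree $d\geq 2$. Then $Y$ is smooth, nef and big, but $b_2(Y)=d+1$ and
$b_2(X)=2$. The $d$ exceptional planes of $Y$ have independent classes in $Y$ and
the same class in $X$.
\end{rmk}

\begin{rmk}
The idea of combining the self-intersection formula with Hodge theory is
classical. It appears, with the hard Lefschetz theorem in place of a signature
count, in Hartshorne's proof of Barth's theorem \cite{Ha}. For its use in
constraining surfaces on hypersurfaces of $\pr^4$, see \cite{EP}.
\end{rmk}

\section{The case of a nef hypersurface}\label{secnef}

We return to an IHS manifold $X$ and prove Theorem \ref{main} for nef $Y$. If
$n=1$, then $F=T_Y$ and $Y$ is itself a leaf. By Lemma \ref{integral}, it remains
to establish the following.

\begin{prop}\label{nef}
If $n\geq 2$ and $Y$ is smooth and nef with $q(y)>0$, then the characteristic
foliation has no first integral.
\end{prop}

\begin{proof}
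Suppose that $f$ is a first integral. Let $U\subset Y$ be a dense Zariski open set
on which $f$ is regular and $df$ has no zeros. The divisors of zeros of the
functions $f-t$, $t\in\Co$, are non-zero, effective and linearly equivalent, and
no two of them share a component. So we can choose two of them, $Z$ and $Z'$, such
that every component of $Z$ meets $U$. Let $z\in\h^{1,1}(Y)$ be their common
class.

By Lemma \ref{neg}, multiplication by $y$ is injective on $\h^{1,1}(X)$. Theorem
\ref{gysin} therefore gives
$$i_*z=ay\quad\text{for some } a\in\h^{1,1}(X).$$
We have $a\neq 0$, since $Z$ is a non-zero effective cycle on a projective
manifold.

At a point $x\in Z\cap U$, the tangent space $T_{Z,x}=\ker df_x$ has dimension
$2n-2$ and contains $F_x$. Thus $\sigma$ is degenerate on it, that is,
$\sigma^{n-1}$ vanishes on it. Hence
$$\int_X ay\,(\sigma\bar\sigma)^{n-1}=\int_Z(\sigma\bar\sigma)^{n-1}=0.$$
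Now Lemma \ref{neg} and formula \eqref{self} with $b=y$ yield
$$0>\int_X a^2y^{2n-2}=\int_X(i_*z)^2y^{2n-4}=\int_Y z^2y^{2n-3}.$$
But $z^2$ is the class of the effective (possibly zero) cycle $Z\cdot Z'$ on $Y$,
and $y$ is nef. So the last integral is non-negative, a contradiction.
\end{proof}

\section{The case of a non-nef hypersurface}\label{secnonnef}

It remains to see that a smooth hypersurface of positive square is always nef.

\begin{proof}[Proof of Theorem \ref{nonnef}]
Take an irreducible curve $C$ with $Y\cdot C<0$. It lies in $Y$, and
$\deg F|_C>0$ by \eqref{conormal}. By Theorem \ref{bm}, $F$ is the relative
tangent bundle of a $\pr^1$-bundle $p:Y\to W$. By \eqref{conormal} again, $y$ has
degree $-2$ on the fibers.

The form $\sigma|_Y$ is closed with kernel $F$, and the fibers are connected.
Hence $\sigma|_Y=p^*\tau$ for a holomorphic symplectic form $\tau$ on $W$. As
$\dim W=2n-2$, the form $(\tau\bar\tau)^{n-1}$ is a positive volume form.
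Integrating along the fibers, we get
$$c'q(y)=\int_Xy^2(\sigma\bar\sigma)^{n-1}
=\int_Y y\cdot p^*(\tau\bar\tau)^{n-1}
=-2\int_W(\tau\bar\tau)^{n-1}<0.$$
Thus $q(y)<0$.\footnote{A similar way of reading the sign of $q(y)$ from the genus
of the leaves is suggested in a footnote to \cite[\S 4.1]{AH}.}
\end{proof}

Now let $Y$ be any smooth hypersurface with $q(Y,Y)>0$. It is nef by Theorem
\ref{nonnef}, so a generic leaf is Zariski dense by Section \ref{secnef}. This
proves Theorem \ref{main}.

\end{document}
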